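\documentclass{article}
\usepackage{amssymb,amsmath}

\def\ut{\mathbin{\underline{\triangleright}}}
\def\ot{\mathbin{\overline{\triangleright}}}
\def\Z{\mathbb{Z}}
\def\Zh{\widehat{\mathbb{Z}}}
\def\G{\mathcal{G}}
\def\Col{\mathrm{Col}}
\def\bar{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newenvironment{proof}[1][Proof]{\smallskip\noindent{\bf #1.}\quad}%
{\hfill$\square$\par\medskip}

\title{\Large \textbf{Finite biquandle colorings classify virtual links}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the numbers of colorings by finite biquandles determine an
oriented virtual link up to replacing split components by their reversed
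mirror images, an operation which no coloring number can detect. Yang-Baxter
2-cocycles remove this last ambiguity. The biquandles come from exact
factorizations of finite groups. From their coloring numbers we recover the
profinite peripheral system of the link in its minimal thickened surface, and
from this we recover the link, using Xu's profinite rigidity theorem for
hyperbolic 3-manifolds.
\end{abstract}

\textsc{Keywords:} Finite biquandles, virtual links, counting invariants,
Yang-Baxter cocycles, profinite rigidity

\textsc{2020 MSC:} 57K12, 57K30, 20E18, 16T25

\section{\large \textbf{Introduction}}

In \cite{FJK}, biquandles are used to define invariants of virtual links, the
simplest being the number of colorings by a finite biquandle. In \cite{CES}
this \textit{counting invariant} is refined by Yang-Baxter 2-cocycles. In
\cite{CN} it is refined further by an operation and a cocycle at the virtual
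crossings, in order to separate more virtual links and to recognize
non-classical ones. Behind these constructions lies the question of how much
finite biquandles can see.

There is one thing that counting cannot see. A link $L$ and its
\textit{reversed mirror image} $L^\dagger$ have the same colorings \cite{HK},
and this symmetry can be applied to each split component separately. In this
paper we prove that nothing else is lost: \textit{two oriented virtual links
have the same counting invariants for all finite biquandles if and only if one
is obtained from the other by replacing some split components with their
reversed mirror images}. We also prove that the Yang-Baxter cocycle invariants
with coefficients in the groups $\Z_n$ distinguish all oriented virtual links.
Both statements are in Theorem \ref{main}.

For classical links, biquandle counts reduce to quandle counts \cite{IT}, and
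the completeness of these was conjectured for knots in \cite{CESY}. In
\cite{D}, the conjecture is stated for links and shown to be equivalent to a
profinite rigidity statement. In \cite{BS}, that statement is proved for
classical knots, using the recent theorem of Xu \cite{X2} on hyperbolic
3-manifolds. For virtual links, the counts given by virtual biquandles reduce
to ordinary biquandle counts \cite{ES}, and the strength of biquandles is a
long-standing question (see \cite{FIKM}).

The virtual case has a difficulty which the classical case lacks. The link is
determined by its exterior in a thickened surface of least genus, but the
colorings are unchanged when handles are added. So we must locate the group of
this exterior inside a much larger group, which is all that the colorings give
directly. We do so with a lifting lemma and Poincar\'e duality. Xu's theorem,
at present a preprint, is used only afterwards, in section \ref{rigid}.

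The paper is organized as follows. Section \ref{links} recalls virtual links
and their peripheral systems. Section \ref{biq} constructs the biquandles and
describes their colorings, and section \ref{sep} shows that there are enough
colorings. In section \ref{recover} we recover the profinite peripheral system
from the counts, and in section \ref{rigid} we recover the link from this
system. Section \ref{class} contains the classification, its corollaries and
an example, and section \ref{quest} lists some open questions.

\section{\large \textbf{Virtual links and peripheral systems}}\label{links}

A \textit{virtual link} \cite{K} may be regarded as a link in $\Sigma\times I$,
where $\Sigma$ is a closed oriented surface, up to homeomorphism and up to
adding or removing handles away from the link. The homeomorphisms must preserve
the orientation and the \textit{top} $\Sigma\times\{1\}$. Our links are
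nonempty and oriented, and their components are not ordered. We write $M$ for
the exterior of the link, $\partial_+M$ for the top, and $\partial_-M$ for the
\textit{bottom} $\Sigma\times\{0\}$.

\begin{definition}\textup{
Let $\Sigma$ be connected, of genus $g$. A link in $\Sigma\times I$ is
\textit{minimal} if either $g=0$ and it is a non-split classical link, or
$g\ge1$, the exterior $M$ is irreducible, and no incompressible annulus in $M$
joins the top to the bottom.}
\end{definition}

By Kuperberg's theorem \cite{Ku}, every virtual link is in exactly one way a
split union of minimal links, its \textit{split components}. When $g=0$ we take
$M$ to be the exterior in $S^3$. The exterior of a minimal link is aspherical,
and its boundary is incompressible unless the link is the unknot.

The \textit{reversed mirror image} $L^\dagger$ is obtained by reversing the
orientations of both $\Sigma$ and $L$. On a planar diagram, one reflects in a
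line, keeping over-strands over, and reverses all the arrows.

Let $L$ be minimal, and put $\pi=\pi_1M$, with base point on a vertical segment
that misses $L$. This segment determines subgroups $T$ and $B$ of $\pi$ carried
by the top and the bottom; they are trivial if $g=0$. Killing the meridians
gives a map $\pi\to\pi_1\Sigma$ which is an isomorphism on $T$ and on $B$, so
these subgroups are retracts of $\pi$. The meridians $m_j$ form a basis of
$H_1(M,\partial_+M)$, or of $H_1(M)$ if $g=0$. Let $\chi_j:\pi\to\Z$ be the
dual basis. For the $j$th component, let $l_j$ be the longitude with
$\chi_j(l_j)=0$, and put $P_j=\langle m_j,l_j\rangle$.

A hat denotes profinite completion, and a bar over a subgroup denotes closure.
We use freely that finitely generated 3-manifold groups are residually finite
and \textit{good}, meaning that the group and its completion have the same
cohomology with finite coefficients \cite{AFW}. Also, the group of an
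incompressible torus has closure $\Zh^2$ \cite{Ham}.

\begin{definition}\label{equiv}\textup{
Let $L,L'$ be minimal links other than the unknot. A \textit{profinite
equivalence} is an isomorphism $\Phi:\widehat\pi\to\widehat{\pi'}$, with a
bijection of components, which carries $\bar T$, $\bar B$ and each pair
$(m_j,\bar P_j)$ to conjugates of $\bar{T'}$, $\bar{B'}$ and
$(m'_j,\bar{P'_j})$ respectively. The conjugating elements are part of the
data.}
\end{definition}

Since $T$ and the meridians normally generate $\pi$, we have
$\chi'_j\Phi=\chi_j$. So after the $j$th conjugation, $\Phi$ sends $l_j$ to
$(l_j')^{\kappa_j}$ for a unit $\kappa_j\in\Zh^\times$. The genera of $L$ and
$L'$ agree, since $\widehat T\cong\widehat{T'}$.

\section{\large \textbf{Biquandles from factorized groups}}\label{biq}

We use the two-operation form of the biquandle axioms \cite{EN}, which is
equivalent to the four-operation form in \cite{FJK,CN}.

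\begin{definition}\textup{
A \textit{biquandle} is a set $X$ with operations $\ut,\ot$ such that
$x\ut x=x\ot x$, the maps $x\mapsto x\ut y$, $x\mapsto x\ot y$ and
$(x,y)\mapsto(x\ut y,y\ot x)$ are bijections, and
\begin{align*}
(z\ot x)\ot(y\ot x)&=(z\ot y)\ot(x\ut y),\\
(z\ot x)\ut(y\ot x)&=(z\ut y)\ot(x\ut y),\\
(z\ut x)\ut(y\ot x)&=(z\ut y)\ut(x\ut y).
\end{align*}
It is a \textit{quandle} if $x\ot y=x$ for all $x,y$.}
\end{definition}

Draw every crossing with both strands pointing down the page. A
\textit{coloring} labels the semiarcs by elements of $X$ as follows. If the
under- and over-semiarcs on the left of a classical crossing have labels $x$
and $y$, then those on the right have labels $x'=x\ut y$ and $y'=y\ot x$.
Labels pass unchanged through virtual crossings. The \textit{counting
invariant} is the size of the set $\Col_X(L)$ of colorings. It is
multiplicative under split union. It is unchanged by $\dagger$, which preserves
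left and right at each crossing.

A \textit{reduced Yang-Baxter 2-cocycle} with values in an abelian group $A$ is
a map $\phi:X^2\to A$ with $\phi(x,x)=0$ and
\[\phi(x,y)+\phi(y,z)+\phi(x\ut y,z\ot y)
=\phi(x,z)+\phi(y\ot x,z\ot x)+\phi(x\ut z,y\ut z).\]
The \textit{weight} of a coloring is the sum of the terms $\pm\phi(x,y)$ over
the classical crossings, with the signs of the crossings. The \textit{cocycle
invariant} is the multiset of all weights \cite{CES}. By Fourier inversion, the
invariants with $A=\Z_n$ determine those with any finite $A$.

\begin{definition}\textup{
A \textit{factorized group} is a finite group $\Gamma$ with subgroups $G,H$
such that $\Gamma=GH$ and $G\cap H=1$. A \textit{crossed $\Gamma$-set} is a
finite right $\Gamma$-set $X$ with a map $\partial:X\to\Gamma$ such that
$\partial(x\gamma)=\gamma^{-1}\partial(x)\gamma$ and $x\,\partial(x)=x$.}
\end{definition}

For a crossed set $X$, let $A(X)$ be the direct sum, over orbit representatives
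$x_0$, of the abelianized stabilizer of $x_0$ modulo $\partial(x_0)$. A map of
crossed sets $X\to Y$ induces a homomorphism $A(X)\to A(Y)$. Write each
$x\in X$ as $x_0k_x$, and put
$\theta(x,\gamma)=[k_x\gamma k_{x\gamma}^{-1}]\in A(X)$. Then
\[\theta(x,\gamma\delta)=\theta(x,\gamma)+\theta(x\gamma,\delta)
\quad\mathrm{and}\quad\theta(x,\partial x)=0.\]

Solutions of the Yang-Baxter equation are built from factorizations in
\cite{LYZ}. For classical links their colorings are related to representations
of the link group in \cite{GP,BGPR}. We need the following version.

\begin{proposition}\label{construct}
Let $X$ be a crossed set over a factorized group, and write
$\partial(x)=t_xb_x^{-1}$ with $t_x\in G$ and $b_x\in H$. Then
\[x\ut y=x\,b_y,\qquad y\ot x=y\,t_x\]
make $X$ a biquandle, and $\phi(x,y)=\theta(x,b_y)-\theta(y,t_x)$ is a reduced
2-cocycle.
\end{proposition}

\begin{proof}
Put $x'=xb_y$ and $y'=yt_x$, and write $t_x^{-1}b_y=hg^{-1}$ with $h\in H$ and
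$g\in G$. Then
\[\partial x'=g\cdot h^{-1}b_x^{-1}b_y,\qquad
\partial y'=t_x^{-1}t_yg\cdot h^{-1}.\]
By uniqueness of factorization, $t_{x'}=g$, $b_{y'}=h$, and
\begin{equation}\label{rel}
t_xt_{y'}=t_yt_{x'},\qquad t_xb_{y'}=b_yt_{x'},\qquad b_xb_{y'}=b_yb_{x'}.
\end{equation}
Applying these three equations to $z$ gives the three displayed axioms. The
pair $(x',y')$ determines $hg^{-1}=t_x^{-1}b_y$, hence $t_x$ and $b_y$, hence
$(x,y)$. So $(x,y)\mapsto(x',y')$ is a bijection. Since $t_x=\partial(x)b_x$,
we have $xt_x=xb_x$ and $\phi(x,x)=0$.

Finally, expand the cocycle condition in terms of $\theta$. The terms whose
first argument is a translate of $x$, $y$ or $z$ cancel, respectively, by the
third equation of (\ref{rel}) for $(y,z)$, the second for $(x,z)$, and the
first for $(x,y)$.
\end{proof}

A \textit{representation} of a minimal link in a factorized group is a
homomorphism $\rho:\pi\to\Gamma$ with $\rho(T)\le G$ and $\rho(B)\le H$. It
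determines a crossed set
\[Q_\rho=\bigsqcup_j\rho(P_j)\backslash\Gamma,\qquad
\partial(\rho(P_j)\gamma)=\gamma^{-1}\rho(m_j)\gamma,\]
and an element $w_\rho=\sum_j[\rho(l_j)]$ of
$A(Q_\rho)=\bigoplus_j\rho(P_j)/\langle\rho(m_j)\rangle$.

\begin{proposition}\label{color}
The $X$-colorings of a minimal link correspond bijectively to the pairs
$(\rho,f)$, where $\rho$ is a representation and $f:Q_\rho\to X$ is a map of
crossed sets. The weight of this coloring is $f_*w_\rho$.
\end{proposition}

\begin{proof}
Choose a diagram on $\Sigma$ with at least one crossing. Its regions are discs,
by minimality. Put a base point at middle height over each region. A semiarc
$e$ gives two paths from the base point on its left to the one on its right: a
path $t_e$ along the top and a path $b_e$ along the bottom. The loop
$t_eb_e^{-1}$ is a meridian, and we orient meridians this way.

The complement of the link in $\Sigma\times I$ deformation retracts onto the
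union of the top, the bottom, the vertical segments through the base points,
and one disc for each crossing, passing between its two strands. So its
fundamental groupoid is generated by the $t_e$ and $b_e$, with the three
relations (\ref{rel}) at each crossing, where $x,y,x',y'$ now denote semiarcs.
Thus a coloring gives a functor from this groupoid to $\Gamma$ which sends each
$t_e$ into $G$ and each $b_e$ into $H$.

Such functors correspond bijectively to representations. Indeed, join the main
base point to the base point of each other region by a path $\tau$ along the
top and a path $\beta$ along the bottom. We have
$\rho(\tau\beta^{-1})=gh^{-1}$ for unique $g\in G$ and $h\in H$, and the only
extension of $\rho$ of the required kind sends $\tau$ to $g$ and $\beta$ to
$h$.

Fix the functor. The colorings inducing it are the labelings $c$ in which
$\partial c(e)$ is the image of $t_eb_e^{-1}$, and $c(x')=c(x)b_y$ and
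$c(y')=c(y)t_x$ at each crossing. By (\ref{rel}), these moves preserve the
condition on $\partial$. The product of the paths $b_y^{\pm1}$ and
$t_x^{\pm1}$ met along a component is a longitude. So such a labeling amounts
to a choice, for each $j$, of a point $x_j\in X$ which is fixed by $\rho(l_j)$
and has $\partial x_j=\rho(m_j)$. This is a map $Q_\rho\to X$.

At a positive crossing the under-strand runs from $x$ to $x'$ and the
over-strand from $y'$ to $y$. At a negative crossing the directions are
opposite. Summing $\theta$ along the components therefore gives
$\sum\pm\phi(x,y)=\sum_j\theta(x_j,\rho(l_j))=f_*w_\rho$.
\end{proof}

For the relation between weights and longitudes in the classical case, see
\cite{Eis}. For a description of semiarcs by paths from bottom to top, see
\cite{Ni}.

\section{\large \textbf{Separating the top from the bottom}}\label{sep}

In a factorized group, no nontrivial element of $G$ is conjugate into $H$. So
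it is not clear that a link has many representations. We now show that it does,
and this is where minimality enters.

\begin{definition}\textup{
Following \cite{Sh}, a group \textit{commands} subgroups $C_1,\dots,C_k$ if
there are finite index subgroups $\dot C_i\le C_i$ with the following property.
Any finite index normal subgroups $K_i\lhd C_i$ with $K_i\le\dot C_i$ are the
kernels of the restrictions to the $C_i$ of a single finite quotient of the
group.}
\end{definition}

\begin{theorem}[{\cite[Theorems 1.4 and 6.7]{Sh}}, after \cite{Wise,Ein}]
\label{msqt}
A virtually compact special group which is hyperbolic relative to
$C_1,\dots,C_k$ commands $C_1,\dots,C_k$. In particular, a virtually compact
special hyperbolic group commands every almost malnormal family of quasiconvex
subgroups.
\end{theorem}

Groups of finite volume hyperbolic 3-orbifolds are virtually compact special
\cite{Ag,Wise}. We will also use Hempel's \textit{gluing principle} \cite{He}.
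Suppose the vertex groups of a finite graph of groups are given finite
quotients whose kernels agree on the edge groups. Then the whole group has a
finite quotient with these same kernels on the vertex groups, because a graph
of finite groups has residually finite fundamental group.

By a \textit{piece} of a 3-manifold we mean a piece of its JSJ decomposition
along tori. Every Seifert piece below embeds in $S^3$ and is neither a solid
torus nor $T^2\times I$. It contains no Klein bottle and no non-separating
torus, so its base is a planar orbifold of negative Euler characteristic. Its
group is
\begin{equation}\label{seif}
\langle h,a_1,\dots,a_s,c_1,\dots,c_k\mid h\ \mathrm{central},\
a_i^{p_i}=h^{q_i},\ a_1\cdots a_sc_1\cdots c_k=1\rangle,
\end{equation}
where $h$ is the fiber and the boundary subgroups are the
$\langle h,c_j\rangle$. Adjacent Seifert pieces have different fiber slopes.

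\begin{lemma}\label{piece}
Let $S$ be a cusped hyperbolic piece or a Seifert piece as above, with boundary
tori $Z_j$. There is an $n_0$ such that any finite index subgroups
$\Lambda_j\le n_0H_1(Z_j)$ are the kernels of the restrictions of a single
finite quotient of $\pi_1S$, provided in the Seifert case that $h$ has the same
order modulo each $\Lambda_j$. In particular, in $\widehat{\pi_1S}$ the closure
of one boundary subgroup is not conjugate into the closure of another.
\end{lemma}

\begin{proof}
The hyperbolic case is Theorem \ref{msqt}. In the Seifert case write
$\Lambda_j=\langle h^n,c_j^{d_j}h^{e_j}\rangle$, so that $n_0$ divides $d_j$.
For $n_0$ large, adding the relations $c_j^{d_j}h^{e_j}=1$ gives the group of a
Seifert orbifold with hyperbolic base. This is a central extension, by
$\langle h\rangle\cong\Z$, of a Fuchsian group in which $c_j$ has order $d_j$.
Its quotient by $h^n$ is residually finite, since Fuchsian groups are good, and
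the $j$th boundary subgroup has image $\Z^2/\Lambda_j$ there. For the last
statement, give one $\Lambda_j$ larger index than the others.
\end{proof}

\begin{lemma}\label{tori}
Let $Y\subset S^3$ be a compact irreducible 3-manifold, other than
$T^2\times I$, whose boundary consists of incompressible tori. Then $\pi_1Y$
commands any family of boundary tori of which no two lie in the same Seifert
piece.
\end{lemma}

\begin{proof}
Choose $n_0$ to work for all the pieces, and prescribe subgroups of $n_0\Z^2$
on the given tori. For a Seifert piece $S$, let $n_S$ be the order of its fiber
$h_S$ modulo the prescribed subgroup if $S$ contains one of these tori, and let
$n_S=n_0$ otherwise. In both cases $n_0$ divides $n_S$. Give each remaining JSJ
or boundary torus the subgroup $\langle n_Sh_S,n_Rh_R\rangle$ if it meets two
Seifert pieces $S$ and $R$, the subgroup $n_S\Z^2$ if it meets just one, and
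$n_0\Z^2$ if it meets none. Now apply Lemma \ref{piece} and the gluing
principle.
\end{proof}

We use the term \textit{plug} for a compact submanifold of the interior of a
3-manifold whose boundary is a single torus. A compressible torus in an
irreducible manifold bounds a plug which is either a solid torus or a knot
exterior contained in a ball.

Let $L$ be minimal of genus at least $2$. Every JSJ torus of $M$ compresses in
$\Sigma\times I$, and so bounds a plug. Hence one piece $M_0$ contains both the
top and the bottom, and $M_0$ is atoroidal. Its complement in $\Sigma\times I$
is a union of disjoint plugs, which we call \textit{holes}.

An incompressible annulus in $M_0$ with both boundary curves on the top is
parallel into the top through a solid torus $R\subset\Sigma\times I$ \cite{Wa}.
If $R$ contains a hole, we call it a \textit{pocket}. Pockets at the bottom are
defined in the same way. Choose a maximal family of disjoint pockets, and let
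$M^\flat$ be the closure of their complement in $M_0$. Let $F_1,\dots,F_u$ be
the components of $M^\flat\cap(\partial_+M\cup\partial_-M)$.

\begin{lemma}\label{pared}
The manifold $M_0$ deformation retracts onto
$M^\flat\cup\partial_+M\cup\partial_-M$. The double $D$ of $M^\flat$ along
$F_1\cup\dots\cup F_u$ has hyperbolic interior of finite volume.
\end{lemma}

\begin{proof}
Let $R$ be any pocket, and push $\partial R$ slightly into $R$. This torus does
not compress inward in $M_0$, since otherwise the holes in $R$ would lie in a
ball, and $M_0$ is irreducible. A compressing disc on the outside would be
bounded by a meridian of $R$, and would give a non-separating sphere in
$\Sigma\times I$. So the torus is incompressible, and hence boundary parallel.
Thus $R$ contains exactly one hole and $R\cap M_0\cong T^2\times I$. This
proves the first statement. It also shows that two disjoint pockets at the top,
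or two at the bottom, cannot lie along parallel curves, since they could be
merged into a pocket with two holes. So $\chi(F_a)<0$ for all $a$.

The manifold $D$ is irreducible and is bounded by tori. Let $Z\subset D$ be an
incompressible torus which meets the $F_a$ minimally. If it misses them, it is
boundary parallel because $M_0$ is atoroidal. Otherwise they cut it into
incompressible annuli. None of these joins the top to the bottom, and none is
parallel into an $F_a$, so each cuts off a pocket $R$. By maximality $R$
contains a chosen pocket $R_i$, and there is no hole between the two. So the
annulus is parallel to the frontier annulus of $R_i$. Hence $Z$ can be pushed
into a collar of $\partial D$, and is boundary parallel.

If $D$ were Seifert fibered, the $F_a$ would be horizontal. Then $M^\flat$
would be an $I$-bundle, and would contain an incompressible annulus from the
top to the bottom. So $D$ is hyperbolic, by Thurston's hyperbolization theorem.
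\end{proof}

\begin{proposition}\label{enough}
Let $L$ be minimal, and let $B_0\le B$ have finite index. Then $L$ has a
representation $\rho$ in a factorized group with $B\cap\ker\rho\le B_0$. The
same holds with $T$ in place of $B$.
\end{proposition}

\begin{proof}
By symmetry we treat only $B$, and we may assume $g\ge1$. For a finite index
normal subgroup $T_1\lhd T$, put $T_1^*=[T_1,T_1]T_1^N$, where $N=|T/T_1|$.

\textit{Step 1. It is enough to find finite quotients $\rho_1,\rho_2$ of $\pi$
which have the same kernel $B_1\le B_0$ on $B$, and whose kernels $T_1,T_2$ on
$T$ satisfy $T_2\le T_1^*$.}

First we show that if $t\in T$ and $t^p\in T_1^*$ with $p$ prime, then
$t\in T_1$. If not, then $p$ divides $N$, and the surface group
$\langle t,T_1\rangle$ maps onto $\Z_p$ with kernel $T_1$. Lift this map to a
homomorphism $\xi$ to $\Z$. Then $\xi(T_1^*)\subset p^2\Z$ but
$\xi(t^p)\notin p^2\Z$, a contradiction.

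Let $\sigma=(\rho_1,\rho_2)$. Suppose that $\sigma(t)$ and $\sigma(b)$ are
conjugate and nontrivial, with $t\in T$ and $b\in B$. Taking powers, we may
assume that they have prime order. Then $t\in T_1$, so $\rho_1(t)=1$. Hence
$\rho_1(b)=1$, so $b\in B_1$ and $\sigma(b)=1$, a contradiction.

Therefore $\sigma(B)$ acts freely on $\Omega=\sigma(\pi)/\sigma(T)$. If it has
$k$ orbits, this action extends to a simply transitive action of
$H=\sigma(B)\times\Z_k$. Let $\Gamma$ be the symmetric group of $\Omega$, and
let $G$ be the stabilizer of the trivial coset. Then $\Gamma=GH$ is a
factorized group, and the action of $\pi$ on $\Omega$ is the required
representation.

\textit{Step 2. Genus one.} The top and bottom do not lie in one Seifert piece,
since a fibered annulus would then join them. By Lemma \ref{tori}, $\pi$
commands $T$ and $B$. This gives $\rho_1$ and $\rho_2$.

\textit{Step 3. Higher genus.} Let $Y_1,\dots,Y_s$ be the closures of the
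components of $M\setminus M_0$. By Lemma \ref{tori}, each $\pi_1Y_i$ commands
the torus $Y_i\cap M_0$. Choose a finite quotient $\rho_0$ of $\pi$ whose
kernel on each of these tori lies in the subgroup provided by that lemma, and
whose kernel on $B$ lies in $B_0$.

Let $\gamma_i\subset\partial_+M$ and $\delta_j\subset\partial_-M$ be the core
curves of the chosen pockets. The frontier annulus of each pocket doubles to a
boundary torus of $D$. Fill this torus with a solid torus whose meridian is
$\gamma_i$ or $\delta_j$, and whose core is singular of order $n_+$ or $n_-$
respectively. Fill the other boundary tori symmetrically along long slopes. By
Lemma \ref{pared} and the orbifold Dehn filling theorem \cite[Appendix B]{BP},
the result is a closed hyperbolic orbifold $O$ for all large $n_+$ and $n_-$.

The reflection of $D$ extends to $O$. Its fixed set consists of the orbifolds
$F_a^*$ obtained by capping the $F_a$ with cone discs. By Mostow rigidity we
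may take these to be totally geodesic. They are disjoint, embedded and
two-sided, so their groups form an almost malnormal family of quasiconvex
subgroups. By Theorem \ref{msqt}, $\pi_1O$ commands them.

The group $T/\langle\!\langle\gamma_i^{n_+}\rangle\!\rangle$ is a graph of
groups whose vertex groups are the $\pi_1F_a^*$ at the top and whose edge
groups are finite. By the gluing principle, it has finite quotients with
arbitrarily small kernels on the vertex groups. The same holds at the bottom.
So there are finite index normal subgroups $\dot T\lhd T$ and $\dot B\lhd B$,
containing the $\gamma_i^{n_+}$ and the $\delta_j^{n_-}$ respectively, with the
following property. Let $T_1\le\dot T$ and $B_1\le\dot B$ be finite index
normal subgroups of $T$ and $B$ which also contain these powers. Then there is
a finite regular cover of $M^\flat$ whose components over each $F_a$ are
isomorphic to those of the cover of the top defined by $T_1$, or of the bottom
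defined by $B_1$.

Take disjoint copies of these three covers so that their degrees become equal,
and glue them along the preimages of the $F_a$. By Lemma \ref{pared} we obtain
a finite cover of $M_0$, possibly disconnected. Its monodromy has kernel $T_1$
on $T$ and kernel $B_1$ on $B$. Suppose that $T_1$ and $B_1$ lie in
$\ker\rho_0$. Then the product of the monodromy with $\rho_0$ has the same
kernels on $T$ and $B$, and its kernel on each torus $Y_i\cap M_0$ is induced
by a finite quotient of $\pi_1Y_i$. By the gluing principle, $\pi$ has a finite
quotient with kernels $T_1$ and $B_1$.

Now fix a large multiple $n_-$ of $|\rho_0(\pi)|$. First take $n_+=n_-$,
obtaining $\dot T$ and $\dot B$, and put $T_1=\dot T\cap\ker\rho_0$. Then take
$n_+$ to be a large multiple of $|T/T_1^*|$, obtaining $\ddot T$ and $\ddot B$,
and put $T_2=\ddot T\cap T_1^*$. Finally put
$B_1=\dot B\cap\ddot B\cap\ker\rho_0$. The two constructions give finite
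quotients with kernels $(T_1,B_1)$ and $(T_2,B_1)$, as Step 1 requires.
\end{proof}

\section{\large \textbf{Recovering the peripheral system}}\label{recover}

In this section $L$ is an arbitrary virtual link, whose split components have
groups $\pi_i$, $T_i$ and $B_i$. We write $\pi$, $T$ and $B$ for the
corresponding free products, and define representations as before. A coloring
or representation of $L$ is a tuple of colorings or representations of its
split components, so Proposition \ref{color} holds for $L$.

A \textit{morphism} of factorized groups is a homomorphism which respects the
two factors. Call a subgroup of $\Gamma$ \textit{factorized} if it contains $g$
and $h$ whenever it contains $gh$, where $g\in G$ and $h\in H$. Intersections
of factorized subgroups are factorized. So are their images and preimages under
morphisms, and so is the subgroup on which two morphisms agree. A
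representation is \textit{full} if its image lies in no proper factorized
subgroup. A morphism is determined by its composite with a full representation.

There are finitely many representations of $L$ in factorized groups of order at
most $n$. Let $\rho_n$ be their product, and let $\Gamma_n=G_nH_n$ be the
smallest factorized subgroup containing its image. The projections
$\Gamma_{n+1}\to\Gamma_n$ are surjective morphisms. Put
\[\G=\varprojlim\Gamma_n,\qquad\G_+=\varprojlim G_n,\qquad
\G_-=\varprojlim H_n.\]
There is a natural map $\pi\to\G$, which we omit from the notation. Every
representation in a factorized group $\Gamma$ extends uniquely to a continuous
morphism $\G\to\Gamma$.

The next lemma is a counting argument in the style of Lov\'asz \cite{Lo}. For
the quandle case, compare \cite{D}.

\begin{lemma}\label{count}
Suppose $L$ and $L'$ have the same counting invariants for the biquandles of
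Proposition \ref{construct}. Then there are an isomorphism $\G\to\G'$ and a
bijection of components such that $\G_\pm$ goes to $\G'_\pm$ and each
$(m_j,\bar P_j)$ goes to a conjugate of $(m'_j,\bar{P'_j})$. If the cocycle
invariants also agree, we may require that the same conjugation takes the image
of $l_j$ into $l_j'\bar{\langle m'_j\rangle}$.
\end{lemma}

\begin{proof}
We treat the case of cocycle invariants; for the other case, omit $w$
throughout. The \textit{marking} of a representation $\rho$ is the isomorphism
class of $(Q_\rho,w_\rho)$. Two representations in $\Gamma$ have the same
marking exactly when, after renumbering the components, the triples
$(\rho(m_j),\rho(P_j),\rho(l_j)\langle\rho(m_j)\rangle)$ are conjugate to each
other.

Fix $\Gamma$. By Proposition \ref{color}, for each $X$ and each $w\in A(X)$ the
number of pairs $(\rho,f:Q_\rho\to X)$ with $f_*w_\rho=w$ is the same for $L$
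and $L'$. Sorting by the image of $f$ and inducting on $|X|$, we see that the
same is true of the pairs with $f$ surjective. It follows that $L$ and $L'$
have equally many representations with each marking. Otherwise, take a marking
$(X,w)$ for which the numbers differ, with $|X|$ as large as possible; the
numbers of surjective pairs for $(X,w)$ would then differ.

Each representation is full in a unique factorized subgroup, and its marking
there determines its marking in $\Gamma$. By induction on $|\Gamma|$, the
numbers of full representations with each marking also agree.

So $L'$ has a full representation $\rho'$ in $\Gamma_n$ with the same marking
as $\rho_n$. Since $\Gamma_n$ lies in a product of factorized groups of order
at most $n$, we have $\rho'=\eta\rho'_n$ for a surjective morphism
$\eta:\Gamma_n'\to\Gamma_n$. By symmetry the two groups have the same order, so
$\eta$ is an isomorphism, and it preserves markings.

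The kernel of $\Gamma_{n+1}\to\Gamma_n$ is the intersection of the kernels of
all morphisms from $\Gamma_{n+1}$ to factorized groups of order at most $n$. So
an isomorphism at level $n+1$ induces one at level $n$. The isomorphisms which
preserve markings, together with the renumberings and conjugating elements,
therefore form an inverse system of finite nonempty sets. A point of the limit
gives the result.
\end{proof}

The image of $\pi$ generates $\G$ only when we allow taking factors as well as
products, so Lemma \ref{count} does not yet say anything about $\widehat\pi$.
To find $\widehat\pi$ we use the following lifting property.

\begin{lemma}\label{lift}
Let $\epsilon:\G\to E$ be a continuous homomorphism to a finite group. Let
$q:\tilde E\to E$ be a surjection of finite groups, and let
$\tilde\rho:\pi\to\tilde E$ lift $\epsilon|_\pi$. Let $U\le\tilde E$ satisfy
$\tilde\rho(T)\le U$ and $\epsilon(\G_+)\le q(U)$. Then $\tilde\rho$ extends to
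a continuous lift $\tilde\epsilon:\G\to\tilde E$ of $\epsilon$ with
$\tilde\epsilon(\G_+)\le U$. The same holds with $B,\G_-$ in place of $T,\G_+$.
\end{lemma}

\begin{proof}
By Proposition \ref{enough} we can choose $n$ so that $\epsilon$ factors
through $\Gamma_n$ and $B_i\cap\ker\rho_n\le\ker\tilde\rho$ for all $i$. Write
$\Gamma=GH$ for $\Gamma_n$. Replace $E$, $\tilde E$, $\tilde\rho$ and $U$ by
$\Gamma$, $\tilde E\times_E\Gamma$, $(\tilde\rho,\rho_n)$ and $U\times_EG$. Now
$\epsilon$ is the projection to $\Gamma$, we have $q(U)=G$, and $q$ is
injective on each $\tilde\rho(B_i)$.

\textit{Step 1. A lift on $\G_+$.} Let $k=[q^{-1}(G):U]$ and
$\Omega=H\times\Z_k\times U$. The group $U$ acts on $\Omega$ on the right. Put
$\omega_0=(1,0,1)$, and define $p:\Omega\to\Gamma$ by $p(h,a,u)=hq(u)$.

Let $\Gamma^*$ be the group of permutations of $\Omega$ which commute with $U$
and cover, via $p$, a left translation of $\Gamma$. Let $G^*$ be the stabilizer
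of the orbit $\omega_0U$. Let $H^*=H\times\Z_k$, acting by left translation on
the first two coordinates. Since $H^*$ is simply transitive on $\Omega/U$, the
group $\Gamma^*=G^*H^*$ is factorized. The natural map $\Gamma^*\to\Gamma$ is a
morphism. The rule $f(\omega_0)=\omega_0\psi^*(f)$ defines a homomorphism
$\psi^*:G^*\to U$, and $q\psi^*$ is the natural map to $G$.

Choose representatives $\nu_a\in\ker q$, for $a\in\Z_k$, of the left cosets of
$U$ in $q^{-1}(G)$, with $\nu_0=1$. Since $q$ is injective on
$\tilde\rho(B_i)$, there is a set-theoretic section $s_i:H\to\tilde E$ of $q$
with $s_i(1)=1$ and $s_i(\rho_n(b)h)=\tilde\rho(b)s_i(h)$ for all $b\in B_i$.
Because $\Gamma=HG$ with unique factors, the map
\[\Omega\to\tilde E,\qquad(h,a,u)\mapsto s_i(h)\nu_au\]
is a bijection. It commutes with $U$, carries $p$ to $q$, and sends $\omega_0$
to $1$. Use it to transfer to $\Omega$ the left action of $\pi_i$ on
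$\tilde E$. Then $b\in B_i$ acts as $(\rho_n(b),0)\in H^*$, and $t\in T_i$ acts
as an element of $G^*$ with $\psi^*(t)=\tilde\rho(t)$.

Together these actions form a representation $\pi\to\Gamma^*$ which lifts
$\rho_n$. It extends to a morphism $\G\to\Gamma^*$, and by uniqueness this
morphism lifts $\epsilon$. Composing with $\psi^*$ gives a continuous lift
$\psi:\G_+\to U$ of $\epsilon|_{\G_+}$ which agrees with $\tilde\rho$ on $T$.

\textit{Step 2. A lift on $\G$.} Choose $N\ge n$ such that $\psi$ factors
through $G_N$. The group $\tilde E\times_\Gamma\Gamma_N$ is factorized by the
graph of $\psi:G_N\to U$ and the full preimage of $H_N$. The pair
$(\tilde\rho,\rho_N)$ is a representation in it, and so extends to a morphism
on $\G$. By uniqueness, the second coordinate of this morphism is the
projection to $\Gamma_N$. The first coordinate is the required
$\tilde\epsilon$.
\end{proof}

Taking $E=1$, we see that every finite quotient of $\pi_i$ extends to $\G$. So
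the closure of $\pi_i$ in $\G$ is $\widehat\pi_i$.

\begin{lemma}\label{H2}
For every finite continuous $\G$-module $V$, restriction is an isomorphism
\[H^2(\G;V)\longrightarrow H^2(\pi;V)=\bigoplus_iH^2(\pi_i;V).\]
A class vanishes on $\G_+$ if and only if it vanishes on every $T_i$. The same
holds for $\G_-$ and the $B_i$.
\end{lemma}

\begin{proof}
A class in $H^2(\G;V)$ comes from an extension $\tilde E\to E$ of a finite
quotient of $\G$. If it vanishes on $\pi$, then $\pi\to E$ lifts to $\tilde E$.
By Lemma \ref{lift} with $U=\tilde E$, so does $\G\to E$, and the class is
zero. This proves injectivity.

Now let $c\in H^2(\pi;V)$, and let $\epsilon:\G\to E$ be a finite quotient
through which the action on $V$ factors. Let $F$ be the free group on the set
$E$, and let $F_+$ be the free factor on the subset $\epsilon(\G_+)$. Put
$\Pi=\pi*F$ and $\Theta=T*F_+$. Then $\Pi$ maps onto $E$, and
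$H^2(\Pi;V)=H^2(\pi;V)$. Since $\Pi$ is a finitely generated 3-manifold group,
it is good. So $c$ is pulled back from a class $\tilde c$ on a finite quotient
$\tilde E$ of $\Pi$ lying over $E$. Let $U$ be the image of $\Theta$ in
$\tilde E$. Lemma \ref{lift} gives a map $\tilde\epsilon:\G\to\tilde E$, and
$\tilde\epsilon^*\tilde c$ extends $c$.

Suppose that $c$ vanishes on every $T_i$. Then it vanishes on $\Theta$. The
group $\Theta$ is good, and it is a retract of $\Pi$, so its closure in
$\widehat\Pi$ is $\widehat\Theta$. Hence, by taking $\tilde E$ large enough, we
may assume that $\tilde c$ vanishes on $U$. Then $\tilde\epsilon^*\tilde c$
vanishes on $\G_+$. By injectivity, this is the only extension of $c$. The
converse is clear, since $T_i$ maps into $\G_+$.
\end{proof}

\begin{proposition}\label{periph}
Suppose $L$ and $L'$ have the same counting invariants for the biquandles of
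Proposition \ref{construct}. Then their split components can be paired so that
each pair consists of two unknots or of two profinitely equivalent links. If
the cocycle invariants also agree, the equivalences can be chosen with all
$\kappa_j=1$.
\end{proposition}

\begin{proof}
Identify $\G$ with $\G'$ by Lemma \ref{count}, so that
$\bar{P'_j}=g_j\bar P_jg_j^{-1}$ for some $g_j\in\G$. The $j$th component is a
split unknot if $\bar P_j$ is procyclic, and otherwise $\bar P_j\cong\Zh^2$. So
the split unknots correspond. They contribute nothing to $H^2$, and from now on
$j$ ranges over the other components.

Let $V$ be a finite $\G$-module over $\mathbb F_2$, and for each $j$ let
$f_j:V\to\mathbb F_2$ be a $P_j$-invariant functional. Then $f_j$ induces a map
$f_{j*}:H^2(\bar P_j;V)\to H^2(\Zh^2;\mathbb F_2)=\mathbb F_2$. Call the family
$(f_j)$ \textit{balanced} if
\[\sum_jf_{j*}(c|_{\bar P_j})=0\]
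for every $c\in H^2(\G;V)$ which vanishes on $\G_+$ and on $\G_-$. This
condition does not mention $\pi$. Since inner automorphisms act trivially on
$H^2(\G;V)$, the family $(f_j)$ is balanced for $L$ if and only if $(g_jf_j)$
is balanced for $L'$.

Let $M_i$ be the exterior of a split component. By Poincar\'e duality, the
exact sequence
\[H^2(M_i;V)\to H^2(\partial M_i;V)\to H^3(M_i,\partial M_i;V)\]
ends in the natural map $H_0(\partial M_i;V)\to H_0(M_i;V)$. So the classes on
$M_i$ which vanish on the top and bottom restrict, on the link tori, to exactly
the kernel of the map of coinvariants
$\bigoplus_jV_{P_j}\to V_{\pi_i}$. By Lemma \ref{H2}, a family is balanced if
and only if it annihilates these kernels for all $i$. In other words,
\begin{quote}
$(f_j)$ is balanced if and only if, on each split component, the $f_j$ are all
equal to a single $\pi_i$-invariant functional.
\end{quote}

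Taking $V=\mathbb F_2$ shows that the partitions of $L$ and $L'$ into split
components correspond. Fix the $i$th split component. Conjugating $\pi'_i$ and
its subgroups, we may assume that $g_j=1$ for one of its components. Let
$O\le\G$ be an open subgroup containing $\widehat\pi_i$. Take
$V=\mathbb F_2[\G/O]$, and let $f$ be the coefficient of the trivial coset, so
that the stabilizer of $f$ is $O$. The family equal to $f$ on this split
component and to $0$ elsewhere is balanced for $L$. Hence the corresponding
$g_jf$ all equal $f$, and $f$ is $\pi'_i$-invariant. So $\pi_i'$ and these
$g_j$ lie in $O$. Intersecting over all $O$ and using symmetry, we obtain
$\widehat{\pi'_i}=\widehat\pi_i$, with the $g_j$ in this group.

It remains to match the tops and bottoms. Let $\sigma$ be a finite quotient of
$\widehat\pi_i$, extended trivially to the other free factors of $\pi$. By
Lemma \ref{lift} with $E=1$, it extends to $\G$ with
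$\sigma(\G_+)\le\sigma(T_i)$. Since $T'_i$ lies in a conjugate of $\G_+$, the
group $\sigma(T_i')$ is conjugate into $\sigma(T_i)$. By compactness,
$\bar{T'_i}$ is conjugate into $\bar T_i$ within $\widehat\pi_i$. The reverse
holds by symmetry. A closed subgroup of a profinite group is not conjugate to a
proper subgroup of itself, so the two are conjugate. The bottoms are treated in
the same way. The statement about the $\kappa_j$ follows from the last part of
Lemma \ref{count}.
\end{proof}

\section{\large \textbf{Recovering the link}}\label{rigid}

We now show that a profinite equivalence forces the links to agree. We need
three results from the literature. In the first two, $S$ and $S'$ are compact
orientable 3-manifolds with nonempty boundary whose interiors are hyperbolic of
finite volume.

\begin{theorem}[\cite{X2}, with Mostow--Prasad rigidity]\label{xu}
Every isomorphism $\widehat{\pi_1S}\to\widehat{\pi_1S'}$ is induced, up to an
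inner automorphism, by a homeomorphism $S\to S'$.
\end{theorem}

\begin{theorem}[\cite{WZ1,CZ}]\label{sepb}
The closures of the boundary subgroups form a malnormal family in
$\widehat{\pi_1S}$. Finitely generated subgroups of $\pi_1S$ whose closures are
conjugate in $\widehat{\pi_1S}$ are conjugate in $\pi_1S$.
\end{theorem}

\begin{theorem}[\cite{WZ2,Wi2}; see {\cite[Section 5]{X1}}]\label{jsj}
Let $N,N'$ be compact orientable irreducible 3-manifolds whose boundaries are
nonempty unions of incompressible tori. An isomorphism
$\Psi:\widehat{\pi_1N}\to\widehat{\pi_1N'}$ induces an equivariant isomorphism
of the profinite Bass--Serre trees of the JSJ decompositions, taking hyperbolic
vertices to hyperbolic vertices. The vertex and edge stabilizers are the
completions of the groups of the pieces and tori.
\end{theorem}

As in \cite{BS}, we build a homeomorphism one piece at a time. The analysis of
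Seifert pieces by scale factors goes back to \cite{Wi1}.

Suppose in Theorem \ref{jsj} that neither manifold is $T^2\times I$ and that
all Seifert pieces embed in $S^3$. Suppose also that $\Psi$ matches the
closures of the boundary subgroups, up to given conjugations. Each such closure
fixes only one vertex of the tree. Otherwise it would be conjugate, within its
vertex group, into an adjacent edge group \cite[Section 7.1]{Ri}, contrary to
Lemma \ref{piece}.

We therefore obtain bijections $S\mapsto S'$ of pieces and $Z\mapsto Z'$ of JSJ
and boundary tori, together with isomorphisms
\[\Psi_S:\widehat{\pi_1S}\to\widehat{\pi_1S'},\qquad
\Psi_Z:H_1(Z;\Zh)\to H_1(Z';\Zh).\]
For $Z\subset\partial S$, the map $\Psi_S$ restricts to $\Psi_Z$ up to
conjugation. Call $Z$ \textit{integral} if $\Psi_Z$ carries $H_1(Z;\Z)$ onto
$H_1(Z';\Z)$. We say that a homeomorphism $S\to S'$ \textit{realizes} $\Psi$ if
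it induces $\Psi_Z$ on every boundary torus $Z$ of $S$. By Theorems \ref{xu}
and \ref{sepb}, every hyperbolic piece has such a homeomorphism, so its
boundary tori are integral.

We use two elementary facts about $\Zh$. A unit with a nonzero multiple in $\Z$
equals $\pm1$, and any element with a nonzero multiple in $\Z$ lies in $\Z$;
here multiples are by nonzero integers. By the second fact, $Z$ is integral as
soon as $\Psi_Z$ takes two independent integral vectors to integral vectors.

\begin{lemma}\label{scales}
For each Seifert piece $S$ there are units $\alpha_S,\beta_S\in\Zh^\times$ with
the following properties.
\begin{enumerate}
\item On each boundary torus, $\Psi_Z(h)=\alpha_Sh'$, and
$\Psi_Z(c_j)=\beta_Sc_j'$ modulo $h'$.
\item If $S$ is adjacent to a Seifert piece $R$, then $\alpha_R=\pm\beta_S$ and
$\beta_R=\pm\alpha_S$.
\item If $\alpha_S,\beta_S\in\{\pm1\}$ and all but at most one of the boundary
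tori of $S$ are integral, then all are, and some homeomorphism $S\to S'$
realizes $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the presentation (\ref{seif}). Modulo $h$, the group is a nontrivial free
product of the groups $\Z_{p_i}$ and a free group. Its completion has trivial
center, and the maximal nontrivial finite subgroups of the completion are the
conjugates of the $\Z_{p_i}$ \cite{Ri}. So $\Psi_S(h)=(h')^{\alpha}$ for a unit
$\alpha$, and after renumbering we have $p_i=p_i'$. Modulo $h'$ and up to
conjugacy, $a_i\mapsto(a_i')^{e_i}$ and $c_j\mapsto(c'_j)^{\beta_j}$. In the
abelianization, the only relation besides $p_ia_i'=0$ is
$\sum a'_i+\sum c'_j=0$. Hence the $\beta_j$ have a common value $\beta$, and
$e_i\equiv\beta\bmod p_i$. This proves (1).

For (2), reduce $\Psi_Z(h_R)=\alpha_Rh_{R'}$ modulo $h_{S'}$. This gives
$\beta_Sd=\pm\alpha_Rd'$, where $d$ and $d'$ are the nonzero intersection
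numbers of the fibers. So $\alpha_R=\pm\beta_S$, and the other equation follows
by symmetry.

For (3), orient the fiber and base of $S'$ so that $\alpha=\beta=1$. Up to
conjugacy, $a_i\mapsto a_i'(h')^{x_i}$ and $c_j\mapsto c_j'(h')^{y_j}$, with
$x_i,y_j\in\Zh$. The relation $a_i^{p_i}=h^{q_i}$ gives $q_i=q_i'+p_ix_i$, so
$x_i\in\Z$. Since $h'$ has infinite order in $H_1(S')$, the last relation gives
$\sum x_i+\sum y_j=0$. So if all but one of the $y_j$ are integers, then all
are. In that case the curves $a_i'(h')^{x_i}$ and $c_j'(h')^{y_j}$ bound
another section of the fibration of $S'$ away from its singular fibers. With
respect to this section, $S'$ has the same Seifert invariants as $S$. The
resulting fiber-preserving homeomorphism realizes $\Psi$.
\end{proof}

From now on, $\Phi$ is a profinite equivalence between minimal links $L$ and
$L'$ of genus $g$. If $g\le1$, we can apply the discussion above to $N=M$ and
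$\Psi=\Phi$. The hard case is when there is no hyperbolic piece.

\begin{lemma}\label{graph}
Suppose that $g\le1$, that $M$ is not $T^2\times I$, and that all its pieces
are Seifert fibered. Then $\alpha_S,\beta_S\in\{\pm1\}$ for every piece $S$.
\end{lemma}

\begin{proof}
Consider a piece containing a link torus. Since $m_j\mapsto m_j'$, we have
$\alpha_S=\pm1$ if $m_j$ is the fiber slope, and $\beta_S=\pm1$ otherwise. By
Lemma \ref{scales}(2) there is a unit $\kappa$ such that, up to signs,
$\{\alpha_S,\beta_S\}=\{1,\kappa\}$ for every $S$. Suppose $\kappa\ne\pm1$. Say
that $S$ has \textit{type 1} if $\alpha_S=\pm1$, and \textit{type 2} otherwise.
Adjacent pieces have different types.

On each JSJ or link torus there are independent primitive vectors $u,v$ with
\[\Psi_Z(u)=\pm u',\qquad\Psi_Z(v)=\pm\kappa v'.\]
On a JSJ torus these are the fibers of the pieces of type 1 and type 2. On a
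link torus they are $m_j$ and $l_j$, because
$\kappa_j=\pm\alpha_S\beta_S$. Call a primitive vector $x$ \textit{respected}
if $\Psi_Z(x)$ is a unit multiple $\nu x'$ of an integral vector. Only $\pm u$
and $\pm v$ are respected. Indeed, if both rational coordinates of $x$ in the
basis $u,v$ were nonzero, then comparing coordinates would give first
$\nu=\pm1$ and then $\kappa=\pm1$. Fibers are respected. So on every JSJ or
link torus, a piece of type 1 has fiber $u$ and a piece of type 2 has fiber
$v$.

Let $\Delta$ be the ambient manifold, $S^3$ or $T^2\times I$. Each JSJ or link
torus $Z$ separates $\Delta$. The first homology of either side is computed
from that of its pieces and tori by killing meridians. So $\Psi_Z$ matches the
kernels of the maps from $H_1(Z;\Zh)$ to the homology of corresponding sides.
Thus, if such a kernel is generated by a slope, that slope is respected; we say
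that the side \textit{kills} it. A side which is a plug is a solid torus or a
knot exterior, since $\Delta\subset S^3$. So it kills exactly one of $u$ and
$v$.

We claim that no such plug kills $v$. Let $W$ be a smallest one that does. It
is not the neighborhood of a link component, which kills $u$. So $W$ is the
union of a piece $S$ and some smaller plugs, each of which kills $u$. If $S$
has type 2, none of the smaller plugs kills the fiber. Then (\ref{seif}) shows
that the fiber $v$ is nonzero in $H_1(W;\mathbb Q)$, a contradiction.

So $S$ has type 1. Its fiber $u$ is nonzero in $H_1(W;\mathbb Q)$, so there are
no smaller plugs. Hence $W=S$ is a nontrivial torus knot exterior, with fiber
$u$ and longitude $v$. The torus $\partial W$ compresses in $\Delta$ on the
other side, which therefore kills the meridian of $W$. So the meridian is
respected. But it is neither the fiber nor the longitude. This proves the
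claim.

If $g=0$, the exterior of a single component of $L$ is a plug which kills $v$,
a contradiction. If $g=1$, the top and bottom lie in different pieces, so some
piece $S$ on the path between them has type 1. Two boundary tori of $S$ lie on
this path. They are isotopic in $\Delta$ to level tori, so the fiber of $S$ is
nonzero in $H_1(\Delta)$. Any other boundary torus of $S$ would bound a plug
killing the fiber $u$. So there is no other, and $S\cong T^2\times I$. This is
again a contradiction.
\end{proof}

For $g\ge2$ we first show that $\Phi$ is geometric on the top and the bottom.
To do so we glue the top to the bottom.

\begin{lemma}\label{surface}
If $g\ge2$, the restrictions of $\Phi$ to $\bar T$ and $\bar B$ are induced, up
to conjugation, by homeomorphisms $\partial_\pm M\to\partial_\pm M'$.
\end{lemma}

\begin{proof}
Since $\Phi$ preserves meridians, it induces an isomorphism
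$\varphi:\widehat{\pi_1\Sigma}\to\widehat{\pi_1\Sigma'}$. Let $s_+$ and $s_-$
be the inverses of the projections $T\to\pi_1\Sigma$ and $B\to\pi_1\Sigma$.
Multiplying by elements of $\bar{T'}$ and $\bar{B'}$, we can choose the
conjugating elements $z_\pm$ for the top and bottom to have trivial image in
$\widehat{\pi_1\Sigma'}$. Then
\[\Phi(s_\pm(x))=z_\pm s'_\pm(\varphi(x))z_\pm^{-1}.\]
So it is enough to show that $\varphi$, after an inner automorphism, carries
$\pi_1\Sigma$ onto $\pi_1\Sigma'$.

Let $N$ be the exterior of $L$ in $\Sigma\times S^1$. It is irreducible with
incompressible boundary, and
\[\pi_1N=\langle\pi,\tau\mid\tau s_+(x)\tau^{-1}=s_-(x)
\ \mathrm{for}\ x\in\pi_1\Sigma\rangle.\]
The rule $\tau\mapsto z_-\tau'z_+^{-1}$ extends $\Phi$ to an isomorphism
$\Psi:\widehat{\pi_1N}\to\widehat{\pi_1N'}$ lying over $\varphi$.

Let $d:\pi_1N\to\Z$ be the degree in the circle direction. An incompressible
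torus in $N$ can be isotoped so that it misses the level surface or is cut by
it into incompressible annuli. None of these joins the top to the bottom, so
$d$ vanishes on the torus. But the incompressible tori of $\Sigma\times S^1$
are vertical, and $d$ is nonzero on them. So each JSJ torus of $N$ compresses
in $\Sigma\times S^1$, and bounds a solid torus or a knot exterior in a ball.

Each of these plugs has cyclic image in $\pi_1(\Sigma\times S^1)$, the same as
the image of its boundary. Hence any two of them are nested or disjoint, and
the piece $N_0$ outside all of them surjects onto $\pi_1(\Sigma\times S^1)$.
The rational first homology of a Seifert manifold with incompressible boundary
is generated by curves on incompressible tori. Since $d$ is nonzero on $N_0$,
this piece is not Seifert fibered, so it is hyperbolic.

Now $N_0$ is the only piece with nonabelian image in $\pi_1\Sigma$. By Theorems
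\ref{jsj} and \ref{xu}, after an inner automorphism $\Psi$ carries the discrete
group $\pi_1N_0$ onto $\pi_1N'_0$. Projecting to the surface groups gives the
result.
\end{proof}

\begin{proposition}\label{rigidity}
For a profinite equivalence between minimal links $L$ and $L'$, either all
$\kappa_j=1$ and $L'=L$, or all $\kappa_j=-1$ and $L'=L^\dagger$.
\end{proposition}

\begin{proof}
If one exterior is $T^2\times I$, then both groups are abelian and both links
are Hopf links. Each $\kappa_j$ is then the ratio of their linking numbers, and
$\dagger$ exchanges the two Hopf links. We exclude this case from now on.

If $g\le1$, put $N=M$ and $\Psi=\Phi$. If $g\ge2$, choose a compact orientable
hyperbolic 3-manifold $C$ with connected totally geodesic boundary of genus $g$
\cite{PZ}. Form $N$ by gluing copies of $C$ to the top and the bottom of $M$,
and form $N'$ in the same way, using the homeomorphisms of Lemma \ref{surface}.
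Then $\Phi$ extends to an isomorphism
$\Psi:\widehat{\pi_1N}\to\widehat{\pi_1N'}$, by a conjugation on each copy of
$C$. Since $C$ is atoroidal and acylindrical, the JSJ tori of $N$ can be
isotoped into $M$, where they bound plugs of $\Sigma\times I$. So one piece
$N_0$ contains both copies of $C$, and all other pieces embed in $S^3$. The
piece $N_0$ has boundary and contains a closed incompressible surface of genus
at least $2$, so it is hyperbolic.

In all cases, every Seifert piece has $\alpha_S,\beta_S\in\{\pm1\}$. If there
is no hyperbolic piece, this is Lemma \ref{graph}. Otherwise it holds for the
Seifert pieces adjacent to a hyperbolic piece, which have an integral boundary
torus, and it spreads to the others by Lemma \ref{scales}(2).

The boundary tori of hyperbolic pieces are integral. A torus between two
Seifert pieces is integral because it carries two independent fibers. A link
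torus in a Seifert piece is integral because $\kappa_j=\pm\alpha_S\beta_S$.
This leaves only the top and the bottom when $g=1$, and these do not lie in the
same Seifert piece. By Lemma \ref{scales}(3), $\Psi$ is realized on every
piece. The homeomorphisms of adjacent pieces are isotopic on their common
torus, so they can be glued to a homeomorphism $f:N\to N'$. It sends
$(m_j,l_j)$ to $(m'_j,(l'_j)^{\kappa_j})$, and $\kappa_j=\pm1$. If $g=1$, it
takes the top to the top.

Suppose $g\ge2$. The group $\bar T$ is nonabelian, so it fixes only one vertex
of the tree, which belongs to $N_0$. Hence $N_0$ corresponds to $N'_0$, and
$\Psi_{N_0}$ carries $\bar T$ to a conjugate of $\bar{T'}$ in
$\widehat{\pi_1N'_0}$. On $N_0$ the map $f$ comes from Theorem \ref{xu}, and so
induces $\Psi_{N_0}$ up to conjugation. By Theorem \ref{sepb}, $f_*(T)$ is
conjugate to $T'$. Likewise $f_*(B)$ is conjugate to $B'$. The top and the
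bottom are disjoint, non-parallel incompressible surfaces. So by \cite{Wa} we
may isotope $f$ to take the top to the top and the bottom to the bottom. Then
$f(M)=M'$.

In every case we have a homeomorphism $M\to M'$ which preserves the meridians,
and the top if $g\ge1$. It extends over the neighborhoods of the links. If it
preserves orientation, then all $\kappa_j=1$ and $L'=L$. If it reverses
orientation, then all $\kappa_j=-1$ and $L'=L^\dagger$.
\end{proof}

\section{\large \textbf{The classification, with an example}}\label{class}

\begin{theorem}\label{main}
For oriented virtual links $L$ and $L'$, the following are equivalent:
\begin{enumerate}
\item $|\Col_X(L)|=|\Col_X(L')|$ for every finite biquandle $X$;
\item $|\Col_X(L)|=|\Col_X(L')|$ for every biquandle $X$ given by Proposition
\ref{construct};
\item $L'$ is obtained from $L$ by replacing some split components with their
reversed mirror images.
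\end{enumerate}
Moreover, $L=L'$ if and only if their Yang-Baxter cocycle invariants agree for
every finite biquandle, every $n$, and every reduced 2-cocycle with values in
$\Z_n$.
\end{theorem}

\begin{proof}
We saw in section \ref{biq} that (3) implies (1), and (1) clearly implies (2).
Propositions \ref{periph} and \ref{rigidity} show that (2) implies (3). If the
cocycle invariants agree, then Proposition \ref{periph} gives equivalences with
all $\kappa_j=1$. By Proposition \ref{rigidity}, corresponding split components
are then equal.
\end{proof}

Thus the coloring numbers determine every invariant of non-split virtual links
that is unchanged by $\dagger$, such as the crossing number, the virtual genus,
and whether the link is classical. Also, there are no linear relations among
them beyond the evident ones.

\begin{corollary}
Let $L$ range over virtual links, up to the operation in Theorem
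\ref{main}(3). The functions $X\mapsto|\Col_X(L)|$ on finite biquandles are
linearly independent over $\mathbb Q$. Hence every function on a finite set of
such links is a linear combination of counting invariants.
\end{corollary}

\begin{proof}
Isomorphism classes of finite biquandles form a monoid under direct product,
and each of these functions is a homomorphism to the multiplicative monoid
$\mathbb Q$. They are distinct by Theorem \ref{main}. Apply Dedekind's lemma on
the independence of characters.
\end{proof}

The classical case of the theorem is the conjecture of \cite{CESY} in the form
given for links in \cite{D}.

\begin{corollary}
Two classical links with the same number of colorings by every finite quandle
differ only by taking reversed mirror images of split components.
\end{corollary}

\begin{proof}
For a classical link, $T$ and $B$ are trivial. By Proposition \ref{color}, the
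number of colorings by a crossed $\Gamma$-set does not depend on the
factorization of $\Gamma$. The factorization $G=1$, $H=\Gamma$ gives a quandle.
So condition (2) of Theorem \ref{main} holds.
\end{proof}

The same observation gives a test for non-classicality like the one in
\cite{CN}, in which one varies the factorization instead of the virtual
operation.

\begin{example}\textup{
Let $L$ be the virtual Hopf link. Its diagram on the torus has one crossing,
one region, an under-semiarc $x$ and an over-semiarc $y$. By (\ref{rel}),
\[\pi=\langle t_x,t_y,b_x,b_y\mid[t_x,t_y]=[t_x,b_y]=[b_x,b_y]=1\rangle,\]
with $T=\langle t_x,t_y\rangle$ and $B=\langle b_x,b_y\rangle$. Let $X=S_3$,
acted on by conjugation, with $\partial$ the identity. Then colorings are the
same as representations. For $G=1$ and $H=S_3$, they are the $18$ commuting
pairs $(b_x,b_y)$. For $G=\Z_2$ and $H=\Z_3$, there are $4$ commuting pairs
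$(t_x,b_y)$, while $t_y$ and $b_x$ are arbitrary, so there are
$4\cdot2\cdot3=24$. Since the two counts differ, $L$ is non-classical.}
\end{example}

\section{\large \textbf{Questions for future research}}\label{quest}

Our proof gives no estimate for the size of the biquandles. How large must a
biquandle be to separate two links with at most $c$ crossings? A good bound for
a link against the unlink would bear on the complexity of recognizing virtual
unlinks.

Proposition \ref{enough} uses symmetric groups, while most biquandles used in
computations come from solvable groups. Which pairs of virtual links can be
separated using solvable factorized groups?

In \cite{CN} it is asked how cocycle invariants extend to abstract surface
knots. We expect a version of Proposition \ref{color} for surfaces in thickened
3-manifolds. However, the later steps rest on the residual properties of
3-manifold groups. What part of the peripheral system of such a surface is
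determined by its colorings?

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol. The virtual Haken conjecture, with an appendix by
I. Agol, D. Groves and J. Manning. \textit{Doc. Math.} \textbf{18} (2013).

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton. \textit{3-Manifold
Groups}. European Mathematical Society, 2015.

\bibitem{BS} I. Biswas and S. Singh. Recognizing oriented knots from finite
quotients with one marked element. arXiv:2610.13260.

\bibitem{BGPR} C. Blanchet, N. Geer, B. Patureau-Mirand and N. Reshetikhin.
Holonomy braidings, biquandles and quantum invariants of links with
$SL_2(\mathbb C)$ flat connections. arXiv:1806.02787.

\bibitem{BP} M. Boileau and J. Porti. Geometrization of 3-orbifolds of cyclic
type. \textit{Ast\'erisque} \textbf{272} (2001).

\bibitem{CES} J. S. Carter, M. Elhamdadi and M. Saito. Homology theory for the
set-theoretic Yang-Baxter equation and knot invariants from generalizations of
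quandles. \textit{Fund. Math.} \textbf{184} (2004).

\bibitem{CN} J. Ceniceros and S. Nelson. Virtual Yang-Baxter cocycle
invariants. arXiv:0708.4254.

\bibitem{CZ} S. C. Chagas and P. A. Zalesskii. Hyperbolic 3-manifolds groups
are subgroup conjugacy separable. arXiv:1605.08981.

\bibitem{CESY} W. E. Clark, M. Elhamdadi, M. Saito and T. Yeatman. Quandle
colorings of knots and applications. \textit{J. Knot Theory Ramifications}
\textbf{23} (2014).

\bibitem{D} J. Darn\'e. Profinite rigidity and quandle colourings.
arXiv:2610.06485.

\bibitem{Ein} E. Einstein. Hierarchies for relatively hyperbolic virtually
special groups. arXiv:1903.12284.

\bibitem{Eis} M. Eisermann. Knot colouring polynomials. \textit{Pacific J.
Math.} \textbf{231} (2007).

\bibitem{EN} M. Elhamdadi and S. Nelson. \textit{Quandles: An Introduction to
the Algebra of Knots}. American Mathematical Society, 2015.

\bibitem{ES} M. Elhamdadi and M. Singh. Bridging colorings of virtual links
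from virtual biquandles to biquandles. arXiv:2312.05663.

\bibitem{FIKM} R. Fenn, D. P. Ilyutko, L. H. Kauffman and V. O. Manturov.
Unsolved problems in virtual knot theory and combinatorial knot theory.
arXiv:1409.2823.

\bibitem{FJK} R. Fenn, M. Jordan-Santana and L. H. Kauffman. Biquandles and
virtual links. \textit{Topology Appl.} \textbf{145} (2004).

\bibitem{GP} N. Geer and B. Patureau-Mirand. $G$-links invariants, Markov
traces and the semi-cyclic $U_q\mathfrak{sl}_2$-modules. arXiv:1303.4935.

\bibitem{Ham} E. Hamilton. Abelian subgroup separability of Haken 3-manifolds
and closed hyperbolic $n$-orbifolds. \textit{Proc. London Math. Soc.}
\textbf{83} (2001).

\bibitem{He} J. Hempel. Residual finiteness for 3-manifolds. In
\textit{Combinatorial Group Theory and Topology}, Ann. of Math. Stud.
\textbf{111}, 1987.

\bibitem{HK} D. Hrencecin and L. H. Kauffman. Biquandles for virtual knots.
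arXiv:math/0703216.

\bibitem{IT} K. Ishikawa and K. Tanaka. Quandle colorings vs. biquandle
colorings. \textit{Topology Appl.} \textbf{345} (2024).

\bibitem{K} L. H. Kauffman. Virtual knot theory. \textit{European J. Combin.}
\textbf{20} (1999).

\bibitem{Ku} G. Kuperberg. What is a virtual link? \textit{Algebr. Geom.
Topol.} \textbf{3} (2003).

\bibitem{Lo} L. Lov\'asz. Operations with structures. \textit{Acta Math. Acad.
Sci. Hungar.} \textbf{18} (1967).

\bibitem{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu. On the set-theoretical
Yang-Baxter equation. \textit{Duke Math. J.} \textbf{104} (2000).

\bibitem{Ni} I. Nikonov. The crossing and the arc from the topological
viewpoint. arXiv:2504.18836.

\bibitem{PZ} L. Paoluzzi and B. Zimmermann. On a class of hyperbolic
3-manifolds and groups with one defining relation. \textit{Geom. Dedicata}
\textbf{60} (1996).

\bibitem{Ri} L. Ribes. \textit{Profinite Graphs and Groups}. Springer, 2017.

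\bibitem{Sh} S. Shepherd. Imitator homomorphisms for special cube complexes.
arXiv:2107.10925.

\bibitem{Wa} F. Waldhausen. On irreducible 3-manifolds which are sufficiently
large. \textit{Ann. of Math.} \textbf{87} (1968).

\bibitem{Wi1} G. Wilkes. Profinite rigidity of graph manifolds and JSJ
decompositions of 3-manifolds. arXiv:1605.08244.

\bibitem{Wi2} G. Wilkes. Profinite completions, cohomology and JSJ
decompositions of compact 3-manifolds. arXiv:1802.09282.

\bibitem{WZ1} H. Wilton and P. Zalesskii. Distinguishing geometries using
finite quotients. \textit{Geom. Topol.} \textbf{21} (2017).

\bibitem{WZ2} H. Wilton and P. Zalesskii. Profinite detection of 3-manifold
decompositions. \textit{Compos. Math.} \textbf{155} (2019).

\bibitem{Wise} D. T. Wise. \textit{The Structure of Groups with a Quasiconvex
Hierarchy}. Ann. of Math. Stud. \textbf{209}, 2021.

\bibitem{X1} X. Xu. Profinite almost rigidity in 3-manifolds.
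arXiv:2410.16002.

\bibitem{X2} X. Xu. Profinite rigidity in lattices of
$\mathrm{PSL}(2,\mathbb C)$. arXiv:2608.07350.

\end{thebibliography}

\end{document}
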